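\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sset}{\mathrm{sSet}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
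\DeclareMathOperator{\Fun}{Fun}

\title[Monoidal models without presentability]{Bicomplete closed stable
$\infty$-categories come from symmetric monoidal model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A stable symmetric monoidal $\infty$-category underlies a symmetric monoidal
model category if and only if it is locally small, bicomplete and closed. No
presentability is assumed. The same criterion holds for $\infty$-categories with
universal colimits. In both cases, symmetric monoidal left adjoints are induced
by strong symmetric monoidal left Quillen functors.
\end{abstract}
\maketitle

\section{Introduction}
Every model category determines an $\infty$-category, and one would like to know
when this passage can be reversed. For homotopy theories with a small set of
generators the answer is classical: by work of Dugger~\cite{Dug} and
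Lurie~\cite{HTT}, combinatorial model categories account for exactly the
presentable $\infty$-categories. Nikolaus and Sagave~\cite{NS} added tensor
products to this picture. Answering a question of Lurie, they found a
combinatorial symmetric monoidal model for each presentably symmetric monoidal
$\infty$-category. Arakawa has since given a second proof~\cite{Ara25} and
refined the statement to an equivalence of homotopy theories~\cite{Ara26}.

The axioms of a symmetric monoidal model category do not mention generators,
however. They imply that the underlying $\infty$-category is locally small, that
it is \emph{bicomplete}, i.e., has all small limits and colimits, and that it is
\emph{closed}, i.e., has internal homs. This raises the problem of whether there
is any further restriction. The results just quoted do not address it, since
their models are built from presheaves on one small subcategory. In the absence
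of generators, the closest results we know produce weaker structures. These are
the cofibration categories of Szumi{\l}o~\cite{Szu}, which carry no tensor
product, and the symmetric monoidal relative categories of~\cite{Ara25}, which
need not have limits, internal homs or factorizations. We solve the problem for
stable $\infty$-categories and for those with universal colimits:

\begin{theorem}\label{thm:main}
Let $\cC$ be a symmetric monoidal $\infty$-category. Suppose that $\cC$ is
stable, or that colimits in $\cC$ are stable under base change. Then the
following are equivalent:
\begin{enumerate}[(i)]
\item $\cC$ is locally small, bicomplete and closed.
\item $\cC$ is the underlying symmetric monoidal $\infty$-category of a symmetric
monoidal model category.
\item The same holds with a proper simplicial symmetric monoidal model category
whose unit is cofibrant.
\end{enumerate}
\end{theorem}

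A version for functors is Theorem~\ref{thm:functors}. Two limitations should be
stated. We do not know whether (i) implies (ii) for arbitrary unstable $\cC$; the
hypothesis on $\cC$ is used only in the final localization. Also, we do not
claim that the factorizations in our model categories are functorial.

Our proof follows the plan of~\cite{NS}: rigidify the tensor product on a
category of presheaves, then localize. It also rests on the key device
of~\cite{NS}, which is to index by the category $\cI$ of finite sets and
injections. In positive degrees the symmetric groups then act freely, so that
coherent commutativity can be made strict. The new difficulty is to obtain strict
limits and internal homs. Small presheaves on a large strict model of $\cC$ need
not have them, and objects adjoined as strict limits need not have homotopy types
in $\cC$. We therefore rigidify transfinitely often. Each step adjoins a copy of
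a small part of $\cC$, whose maps to the earlier objects form a strictly
commutative monoid. The free actions ensure that the resulting hom functors are
projectively cofibrant. Strict limits are homotopy invariant on cofibrant
diagrams of topological spaces, and this forces the limits we adjoin to have
homotopy types in $\cC$.

Several ingredients are borrowed. The closed category of small functors is due to
Day--Lack~\cite{DL}, and its projective model structure to
Chorny--Dwyer~\cite{CD}. The cells in Lemma~\ref{lem:kernel} imitate the flat
cofibrations of Sagave--Schlichtkrull~\cite{SS}. Our localization is of
Bousfield--Friedlander type~\cite{BF}. It uses the semi-left exactness of
Cassidy--H\'ebert--Kelly~\cite{CHK}, whose relation to right properness is
explained by Gepner--Kock~\cite{GK}.

\subsection{Applications}
Condition (i) is easy to check, and it is preserved by constructions that are
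problematic for model categories. Let $\cM$ be any stable symmetric monoidal
model category, not necessarily cofibrantly generated. Then the $\infty$-category
of modules over a commutative algebra in $\cM_\infty$ satisfies (i). So does
$\Fun(J,\cM_\infty)$ with the pointwise tensor product, for any small
$\infty$-category $J$. Both therefore have symmetric monoidal models, although no
transferred model structure need be available. The theorem also applies to
homotopy theories with a proper class of generators, such as small presheaves of
spaces or spectra on a large $\infty$-category satisfying (i).

\subsection{Conventions}
We fix inaccessible cardinals $\kappa<\kappa'$. \emph{Small} means of size less
than $\kappa$, and a locally small $\infty$-category has at most $\kappa$ objects
up to equivalence. The second universe is only used for auxiliary constructions.
Model categories are locally small and bicomplete, with factorizations that need
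not be functorial~\cite[Definition A.2.1.1]{HTT}. Symmetric monoidal model
categories are closed and satisfy the pushout product and unit
axioms~\cite[Section 4.2]{Hov}. The underlying symmetric monoidal
$\infty$-category $\cM_\infty$ is the localization of the full subcategory on the
cofibrant objects and the unit~\cite[Section 4.1.7]{HA}.

\subsection{Organization}
Section~\ref{sec:red} deduces the main results from a statement about small
presheaves. Section~\ref{sec:rig} carries out the iterated rigidification, and
Section~\ref{sec:small} uses it to prove that statement.

\section{Reduction to small presheaves}\label{sec:red}
A presheaf of spaces on a locally small $\infty$-category $\cD$ is \emph{small}
if it is the left Kan extension of its restriction to a small full subcategory.
We write $\cP(\cD)$ for the $\infty$-category of small presheaves, $y$ for the
Yoneda embedding, and $\cP(\cD;K)$ for small presheaves with values in $K$. If
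$\cD$ is symmetric monoidal, we use Day convolution~\cite[Section 4.8.1]{HA}.

\begin{lemma}\label{lem:PC}
If $\cC$ is locally small and complete, then small limits of small presheaves on
$\cC$ are small.
\end{lemma}
\begin{proof}
Given a $\lambda$-small diagram, choose a small full subcategory $\cC'$, closed
under $\lambda$-small limits, from which all its terms are extended. The value at
$c$ of a left Kan extension from $\cC'$ is a colimit over the $\lambda$-filtered
$\infty$-category $(\cC'_{c/})^{\op}$. So this Kan extension preserves
$\lambda$-small limits.
\end{proof}

Since our model categories will not be combinatorial, we have to construct their
localizations by hand.

\begin{proposition}\label{prop:loc}
Let $\cM$ be a proper simplicial symmetric monoidal model category with cofibrant
unit. Let $\cQ\subseteq\cM_\infty$ be a full symmetric monoidal subcategory whose
inclusion has a right adjoint $\rho$ that preserves pushouts. Let
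$L\colon\cQ\to\cC$ be a symmetric monoidal functor with a fully faithful right
adjoint $R$. Assume that $L$ preserves the pullbacks of all diagrams
$Y\to Rc\leftarrow Rc'$.

Then $\cM$ has a second proper simplicial symmetric monoidal model structure with
cofibrant unit, and its underlying symmetric monoidal $\infty$-category is $\cC$.
\end{proposition}
\begin{proof}
We call the given structure \emph{old} and put $\Lambda=L\rho$. In the new
structure,
\begin{itemize}
\item a weak equivalence is a map inverted by $\Lambda$,
\item a cofibration is an old cofibration $A\to B$ such that
$A\sqcup_{\rho A}\rho B\to B$ is an equivalence in $\cM_\infty$, and
\item a fibration is an old fibration $X\to Y$ such that
$\rho X\to\rho Y\times_{R\Lambda Y}R\Lambda X$ is an equivalence in $\cQ$.
\end{itemize}
The retract and two out of three axioms are clear.

For a map $f\colon A\to Y$, the old model category of factorizations of $f$
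presents the $\infty$-category of factorizations of $f$ in $\cM_\infty$. This
is~\cite[Corollary 7.6.13]{Cis} and its dual, where properness removes the
(co)fibrancy assumptions. It has two consequences. Every factorization of $f$ in
$\cM_\infty$ is represented by an old cofibration followed by an old fibration.
Moreover, a square from an old cofibration to an old fibration has a lift as soon
as its image in $\cM_\infty$ has one.

Let $i$ be a new cofibration and $p$ a new fibration. In $\cM_\infty$, the map
$i$ is a cobase change of $\rho i$, and $\rho p$ is a base change of $R\Lambda p$
in $\cQ$. By adjunction, a lifting problem for $i$ and $p$ in $\cM_\infty$ is
equivalent to the induced problem for $\Lambda i$ and $\Lambda p$. The latter has
a solution if one of the two maps is an equivalence. This gives the lifting
axioms.

Given $f\colon A\to Y$ and a factorization $\Lambda A\to c\to\Lambda Y$ of
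$\Lambda f$, form
\[
Z_0=\rho Y\times_{R\Lambda Y}Rc\quad\text{in }\cQ,\qquad
Z=A\sqcup_{\rho A}Z_0\quad\text{in }\cM_\infty .
\]
The hypotheses give $\rho Z\simeq Z_0$ and $LZ_0\simeq c$. Thus $A\to Z\to Y$ is
represented by a new cofibration followed by a new fibration. The choices
$c=\Lambda A$ and $c=\Lambda Y$ yield the two factorization axioms. The new
structure is proper because $\Lambda$ preserves pushouts along old cofibrations
and pullbacks along new fibrations.

The new cofibrant objects are the old cofibrant objects that lie in $\cQ$, and
they include the unit. Call an old cofibration between such objects
\emph{basic}. Basic maps and old acyclic cofibrations are new cofibrations. Let
$i\colon A\to B$ be any new cofibration, and choose a basic map
$i'\colon A'\to B'$ with new acyclic fibrations $A'\to A$ and $B'\to B$ forming a
square. These fibrations are inverted by $\rho$, so $A\sqcup_{A'}B'\to B$ is an
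old weak equivalence. By the retract argument, $i$ is a retract of a cobase
change of $i'$ followed by an old acyclic cofibration. If $i$ is acyclic, so is
$i'$.

It therefore suffices to check the pushout product axiom for basic maps and old
acyclic cofibrations. If one factor is an old acyclic cofibration, so is the
product. The product of two basic maps is basic, since $\cQ$ is closed under
tensor products and colimits. It is acyclic if one factor is, since $L$ is
monoidal and preserves pushouts. The structure is simplicial because
$K\mapsto K\otimes\one$ is left Quillen.

Finally, inverting the old weak equivalences between new cofibrant objects gives
the symmetric monoidal $\infty$-category $\cQ$. Inverting the new ones gives its
symmetric monoidal localization $\cC$.
\end{proof}

The remaining sections are devoted to the following statement, which needs no
exactness hypothesis on $\cC$. Let $\cK$ be either the category of simplicial
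sets or that of symmetric spectra with the stable model structure~\cite{HSS}.

\begin{proposition}\label{prop:key}
Let $\cC$ be a locally small, bicomplete and closed symmetric monoidal
$\infty$-category. There are a locally small symmetric monoidal $\infty$-category
$\cD$ and a symmetric monoidal functor $\gamma\colon\cD\to\cC$ with the following
properties.
\begin{enumerate}[(i)]
\item Small limits of small presheaves on $\cD$ are small, and the left Kan
extension $\tau\colon\cP(\cD)\to\cP(\cC)$ preserves them. Restriction $\gamma^*$
preserves small presheaves and is a fully faithful right adjoint of $\tau$.
\item There are a proper simplicial symmetric monoidal model category $\cM$ with
cofibrant unit and a fully faithful symmetric monoidal functor
$\cP(\cD;\cK_\infty)\to\cM_\infty$ whose right adjoint exists and preserves
colimits.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
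Clearly (iii) implies (ii). The underlying $\infty$-category of a model category
is locally small and bicomplete~\cite[Section 2]{BHH}. In the monoidal case it is
closed, since tensoring with a cofibrant object is left Quillen. So (ii) implies
(i). Now assume (i). We apply Proposition~\ref{prop:loc} to the model category of
Proposition~\ref{prop:key} with $\cQ=\cP(\cD;\cK_\infty)$, so it remains to
provide $L$.

If colimits are universal, take $\cK=\sset$, and let $L$ be $\tau$ followed by
the colimit functor $\cP(\cC)\to\cC$. It is symmetric monoidal and has the fully
faithful right adjoint $\gamma^*y$. For $G=\colim_k y(c_k)$ over $y(c)$ and a map
$c'\to c$, we have
\[
G\times_{y(c)}y(c')\simeq\colim_k y(c_k\times_c c').
\]
The colimit functor preserves this pullback by universality. Since $\tau$
preserves pullbacks, $L$ is as required.

If $\cC$ is stable, let $\cK$ be symmetric spectra. The universal properties of
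Day convolution and stabilization~\cite[Sections 4.8.1 and 4.8.2]{HA} extend
$\gamma$ to a colimit preserving symmetric monoidal functor
$L\colon\cP(\cD;\Sp)\to\cC$. (They can be applied in
$\mathrm{Ind}_\kappa(\cC)$, where $\cC$ is closed under small colimits.) Let $Rc$
be the presheaf of mapping spectra from $\gamma(-)$ to $c$. Then
\[
Rc\simeq\colim_n\Sigma^{-n}\Sigma^\infty\gamma^*y(\Sigma^nc),
\]
where the base points come from $\gamma^*y(0)$. By Proposition~\ref{prop:key}(i),
each term is small and is sent to $c$ by $L$. So $R$ is a fully faithful right
adjoint of $L$. Being exact, $L$ preserves all pullbacks.
\end{proof}

\subsection{Functoriality}
The corresponding result for functors follows by gluing.

\begin{theorem}\label{thm:functors}
Let $\cC$ and $\cC'$ satisfy condition (i) of Theorem~\ref{thm:main}, and suppose
that both are stable or both have universal colimits. Every symmetric monoidal
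left adjoint $F\colon\cC\to\cC'$ is induced by a strong symmetric monoidal left
Quillen functor between model categories as in Theorem~\ref{thm:main}(iii).
\end{theorem}
\begin{proof}
Let $U$ be the right adjoint of $F$, and let $\cG$ be the $\infty$-category of
triples $(c,c',Fc\to c')$ with the componentwise tensor product. Limits and
colimits in $\cG$ are componentwise, and the internal hom from $(a,a')$ to
$(c,c')$ is
\[
\bigl([a,c]\times_{[a,Uc']}U[a',c'],\;[a',c']\bigr).
\]
So Theorem~\ref{thm:main} provides a proper model $\cM$ for $\cG$. We apply
Proposition~\ref{prop:loc} to $\cM$ twice. First let $\cQ$ be $\cC$, embedded by
$c\mapsto(c,Fc,\id)$, with $\rho$ the first projection and $L=\id$. Then let
$\cQ=\cG$, with $L$ the second projection. The (acyclic) cofibrations of the
first structure are (acyclic) cofibrations of $\cM$, hence of the second
structure. The identity is therefore left Quillen, and it induces the symmetric
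monoidal composite $\cC\to\cG\to\cC'$, which is $F$.
\end{proof}

\section{Rigidification by stages}\label{sec:rig}
From now on $\cC$ is as in Proposition~\ref{prop:key}. We regard simplicial
categories as $\infty$-categories by fibrantly replacing their mapping spaces and
taking coherent nerves. For a small $\infty$-category $J$ with a functor $\gamma$
to $\cC$, we write $\tau_J\colon\cP(J)\to\cP(\cC)$ for the left Kan extension and
$\gamma^*$ for its right adjoint. For a small full subcategory $\cC'$, we view
$\cP(\cC')$ as a full subcategory of $\cP(\cC)$ by left Kan extension.

\subsection{The Nikolaus--Sagave model}
Applied in the larger universe, \cite[Proposition 2.4]{NS} gives a combinatorial
simplicial symmetric monoidal model category $\cN$ for all presheaves on $\cC$.
It is the category of $\cI$-diagrams of simplicial sets over a commutative
monoid, with the positive contravariant $\cI$-model structure. Thus $\cC$ is a
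full symmetric monoidal subcategory of $\cN_\infty$. We need three properties.
\begin{enumerate}[(N1)]
\item Tensoring with a cofibrant object preserves all weak
equivalences~\cite[Proposition 3.18]{NS}.
\item Algebras in $\cN$ over any colored simplicial operad admit the transferred
model structure~\cite[Proposition 3.20 and Remark 3.21]{NS}.
\item Weak equivalences are closed under filtered colimits. This holds because
the generating cofibrations are maps of finitely presentable objects; compare the
proof of~\cite[Proposition 7.3]{Dug}.
\end{enumerate}

The functor $\cN\to\cN_\infty$ is lax symmetric
monoidal~\cite[Theorem A.7]{NSch} and inverts simplicial homotopy equivalences.
By~\cite[Proposition 1.3.4.7]{HA}, it factors through the $\infty$-category
associated with the simplicial category $\cN$. Hence a lax symmetric monoidal
simplicial functor $g\colon D\to\cN$ induces a lax symmetric monoidal functor
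$D\to\cN_\infty$. We call $g$ \emph{admissible} if the induced functor is
symmetric monoidal and lands in $\cC$. This is invariant under monoidal natural
weak equivalences. By (N2), applied to the colored operad underlying $D$, every
admissible $g$ maps by such a weak equivalence to one with fibrant values.

We return to the small universe by a L\"owenheim--Skolem argument. Suppose that a
structure is the $\kappa$-directed union of its small substructures. Consider a
small family of space valued invariants that commute with directed unions and are
essentially small on these substructures and on the whole. Then every small
substructure lies in a small one with the same invariants as the whole. Indeed,
we can enlarge it so that all homotopy classes are hit and the classes that die
in the whole die already, and then repeat this countably often.

\subsection{Blocks}
For a permutative category $E$, let $E_+$ be the full subcategory on the objects
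other than the unit.

\begin{lemma}\label{lem:block}
Let $\cC'\subseteq\cC$ be a small full symmetric monoidal subcategory. There are
a small permutative category $E$ and strong symmetric monoidal functors
$\varepsilon\colon E\to\cN$ and $|-|\colon E\to\cI^{\op}$ such that:
\begin{enumerate}[(E1)]
\item The only morphism out of $\one$ is the identity. For $e\in E_+$, the set
$|e|$ is nonempty and $\varepsilon e$ is cofibrant. The objects $\varepsilon e$
with $e\in E_+$ represent exactly the objects of $\cC'$.
\item The functor $\tau_E$ inverts every map that is an equivalence on $E_+$. The
counit $\tau_E\gamma^*G\to G$ is an equivalence for $G\in\cP(\cC')$.
\end{enumerate}
Here $\gamma\colon E\to\cC$ is induced by $\varepsilon$.
\end{lemma}
\begin{proof}
We first ignore size. Let $\cN'$ be the category of cofibrant objects of $\cN$
that represent objects of $\cC'$. An object of $E_+$ is a nonempty finite list of
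objects of $\cN'$ together with a set $\{1,\dots,n\}$, $n\geq1$. The functor
$\varepsilon$ takes the tensor product of the list, and $|-|$ takes the set. The
unit consists of the empty list and the empty set, and the product is
concatenation. For $e\in E_+$, a morphism $e\to e'$ is a map
$\varepsilon e\to\varepsilon e'$ together with an injection $|e'|\to|e|$. Then
(E1) holds and $E_+\simeq\cN'\times\cI_+^{\op}$, where $\cI_+$ is the weakly
contractible category of nonempty finite sets and injections.

We claim that the maps
\begin{equation}\label{eq:block}
\tau_{E_+}\gamma^*y(c)\to y(c)\quad(c\in\cC'),\qquad
\tau_{E_+}E(-,\one)\to y(\one)
\end{equation}
are equivalences. For the first, this holds because $\cN'\to\cC'$ is a
localization and $\cI_+$ is weakly contractible. The source of the second is the
colimit of $y(B)$ over the category of maps $B\to\one$ with $B\in\cN'$. A
cofibrant replacement functor $Q$ gives natural maps $B\leftarrow QB\to Q\one$
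over $\one$. They show that $Q\one$ becomes terminal when the weak equivalences
in this category are inverted. Localizations are cofinal, so the colimit is
$y(\one)$.

By the L\"owenheim--Skolem argument, applied to the values of~\eqref{eq:block} on
$\cC'$, we may replace $E$ by a small permutative subcategory for which (E1) and
the claim still hold. Then $\tau_{E_+}(F|_{E_+})\to\tau_EF$ is an equivalence for
representable $F$, hence for all $F$. Now (E2) follows from the first equivalence
in~\eqref{eq:block} by passing to colimits.
\end{proof}

The next lemma is where the injections are needed. A bar construction would give
a cofibrant $V$, but not a strictly commutative one.

\begin{lemma}\label{lem:kernel}
Let $E$ be as above, let $D$ be a small permutative simplicial category, and let
$g\colon D\to\cN$ be admissible with fibrant values. There are a lax symmetric
monoidal simplicial functor $V\colon E^{\op}\times D\to\sset$ with small values
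and a monoidal transformation $V(e,S)\to\Map(\varepsilon e,gS)$ such that:
\begin{enumerate}[(V1)]
\item This map is a weak equivalence for $e\in E_+$, and $V(\one,-)=D(\one,-)$.
\item Each $V(e,-)\colon D\to\sset$ is projectively cofibrant.
\item Each Day convolution $E(-,e')\otimes V(-,S)$ of presheaves on $E$ agrees
with the derived one.
\end{enumerate}
\end{lemma}
\begin{proof}
Lax symmetric monoidal functors $E^{\op}\times D\to\sset$ are the commutative
monoids for Day convolution. The representables $h_{f,d}=E(-,f)\times D(d,-)$
satisfy $h_{f,d}\otimes h_{f',d'}\cong h_{f\otimes f',d\otimes d'}$. For
$e\in E_+$, the space $\Map(\varepsilon e,gS)$ is a mapping space of $\cC$, hence
essentially small. So we can choose a small submonoid $\Phi$ of
$\Map(\varepsilon-,g-)$ with the same homotopy type at these pairs.

Apply the small object argument in commutative monoids to the unit
$h_{\one,\one}\to\Phi$, using the free commutative monoids on the maps
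\[
u=h_{f,d}\times(\partial\Delta^n\subset\Delta^n),\qquad f\in E_+,\ d\in D .
\]
The resulting map $V\to\Phi$ is an acyclic fibration at $(e,S)$ for $e\in E_+$.
Since $h_{f,d}(\one,-)$ is empty for $f\in E_+$, the value at $\one$ does not
change. This gives (V1).

A \emph{free cell} is a map $(h_{f,d}\times(K\subset K'))/H$. Here $H$ is a
finite group that acts on $f$, on $d$ and on the pair of simplicial sets
$K\subset K'$, and whose action on the set $|f|$ is faithful. The pushout product
of two free cells is a free cell. For $u$ as above, $u^{\Box k}/\Sigma_k$ is a
free cell because $|f|$ is nonempty. The cobase change of a commutative monoid
$A$ along the free map on $u$ is a sequential composite of cobase changes of the
maps $A\otimes(u^{\Box k}/\Sigma_k)$; see~\cite[Appendix B]{Whi}. By induction,
$V$ is built from the empty functor by attaching free cells.

A morphism $e\to e'\otimes f$ determines an injection $|f|\to|e|$. Therefore the
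group $H$ of a free cell acts freely on every set $E(e,e'\otimes f)$. Convolving
the cell with $E(-,e')$ and evaluating at $e$ gives
\[
\bigl(E(e,e'\otimes f)\times D(d,-)\times(K\subset K')\bigr)/H ,
\]
which is thus a coproduct of copies of $D(d,-)\times(K\subset K')$. The case
$e'=\one$ proves (V2). In general we see that the cell is a monomorphism, and its
orbits are homotopy orbits, both before and after the convolution. So strict and
derived convolution agree on the source and target of each cell, and (V3) follows
by cell induction.
\end{proof}

\subsection{Adjoining a block}
Given these data, let $D[E]$ be the simplicial category whose objects are the
pairs $(e,T)$ with $e\in E$ and $T\in D$, with mapping spaces
\begin{equation}\label{eq:hom}
D[E]\bigl((e,T),(e',T')\bigr)=\int^{f,d}E(e,e'\otimes f)\times V(f,d)\times
D(d\otimes T,T').
\end{equation}
The composite of $(e\to e'\otimes f,\,v,\,d\otimes T\to T')$ with
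$(e'\to e''\otimes f',\,v',\,d'\otimes T'\to T'')$ is
\[
\bigl(e\to e'\otimes f\to e''\otimes f'\otimes f,\quad v'\cdot v,\quad
d'\otimes d\otimes T\to d'\otimes T'\to T''\bigr).
\]
Identities come from the unit of $V$. Objects are tensored componentwise.
Morphisms are tensored by using the products of $E$, $V$ and $D$ and reordering
the factors. The interchange law and the naturality of the symmetry hold because
$V$ is commutative. So $D[E]$ is permutative, and there is a symmetric monoidal
functor $E\times D\to D[E]$. We write $e\otimes T$ for $(e,T)$. By (E1) and (V1),
the functor $D\to D[E]$ is fully faithful.

We extend $g$ by $g'(e\otimes T)=\varepsilon e\otimes gT$. A morphism as
in~\eqref{eq:hom} acts by
\[
\varepsilon e\otimes gT\to\varepsilon e'\otimes\varepsilon f\otimes gT
\xrightarrow{\,v\,}\varepsilon e'\otimes gd\otimes gT
\to\varepsilon e'\otimes g(d\otimes T)\to\varepsilon e'\otimes gT' .
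\]
This is a lax symmetric monoidal simplicial functor, and it is admissible by
(N1).

\subsection{The category \texorpdfstring{$\cD$}{D}}
Write $\cC$ as an increasing union of small full subcategories $\cC_\alpha$,
$\alpha<\kappa$, that contain the unit and are closed under tensor products and
internal homs. Choose $E_\alpha$ for $\cC_\alpha$ by Lemma~\ref{lem:block}. We
recursively define permutative simplicial categories $D_\alpha$, admissible
functors $g_\alpha$ on them, and compatible monoidal weak equivalences
$g_\beta\to g_\alpha|_{D_\beta}$ for $\beta\leq\alpha\leq\kappa$.

Start with $D_0=\{\one\}$. Given $g_\alpha$, replace it by a functor with fibrant
values, choose $V_\alpha$ by Lemma~\ref{lem:kernel}, and extend the replacement
to $D_{\alpha+1}=D_\alpha[E_\alpha]$. At a limit ordinal, take the union of the
categories and the colimit of the functors, using (N3). Put $\cD=D_\kappa$, and
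let $\gamma\colon\cD\to\cC$ be the symmetric monoidal functor induced by
$g_\kappa$.

Each $D_\alpha$ with $\alpha<\kappa$ is small and full in $\cD$, so $\cD$ is
locally small. The objects of $\cD$ are the finitely supported families
$(e_\xi\in E_\xi)_{\xi<\kappa}$. For $e\in E_\alpha$ and $S,T\in D_\alpha$,
formula~\eqref{eq:hom} gives
\begin{equation}\label{eq:out}
\cD(e\otimes T,S)=\int^{d\in D_\alpha}V_\alpha(e,d)\times\cD(d\otimes T,S).
\end{equation}
By (V1), the functor $\gamma$ induces an equivalence
\begin{equation}\label{eq:correct}
\cD(e,S)=V_\alpha(e,S)\xrightarrow{\ \sim\ }\Map_\cC(\gamma e,\gamma S)
\qquad(e\in E_{\alpha,+},\ S\in D_\alpha).
\end{equation}

We record the two strict properties of $\cD$ that will be needed.

\begin{lemma}\label{lem:strict}
Let $\beta<\kappa$.
\begin{enumerate}[(i)]
\item For every $X\in\cD$, the restriction of $\cD(X,-)$ to $D_\beta$ is
projectively cofibrant.
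\item For $S,T\in D_\beta$, the simplicial presheaf $\cD(-\otimes T,S)$ is the
strict left Kan extension of its restriction to $D_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we use induction on the stage at which $X$ appears. If $X\in D_\beta$,
the restriction is representable. Otherwise $X=e\otimes T$ with $e\in E_\alpha$,
$T\in D_\alpha$ and $\alpha\geq\beta$. By~\eqref{eq:out}, the restriction to
$D_\alpha$ is the Day convolution $V_\alpha(e,-)\otimes D_\alpha(T,-)$, which is
cofibrant by (V2). It is therefore a retract of a complex of cells
$D_\alpha(d,-)\times(\partial\Delta^n\subset\Delta^n)$. These restrict to
cofibrations on $D_\beta$ by the inductive hypothesis.

By~\eqref{eq:out}, a presheaf $F$ is strictly extended from $D_\beta$ if and only
if
\[
\int^{d\in D_\alpha}V_\alpha(e,d)\times F(d\otimes T')\to F(e\otimes T')
\]
is an isomorphism for all $\alpha\geq\beta$, $e\in E_\alpha$ and
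$T'\in D_\alpha$. This condition holds for $\cD(-,S)$ and passes from $F$ to
$F(-\otimes T)$. This proves (ii).
\end{proof}

\section{Small presheaves and accessible functors}\label{sec:small}
We now prove Proposition~\ref{prop:key}, beginning with its $\infty$-categorical
part.

\subsection{Recognizing small presheaves}
In this subsection all presheaves and Kan extensions are $\infty$-categorical.
Put $F^T=F(-\otimes T)$, and write $\tau_\alpha F$ for
$\tau_{D_\alpha}(F|_{D_\alpha})$. Since $\cC_\xi$ is closed under internal homs,
$G^c$ lies in $\cP(\cC_\xi)$ whenever $G\in\cP(\cC_\xi)$ and $c\in\cC_\xi$.

\begin{lemma}\label{lem:tau}
Let $\beta<\alpha<\kappa$. The functor $\tau_\alpha$ inverts every map that is an
equivalence on $E_{\xi,+}$ for all $\beta\leq\xi<\alpha$. For
$G\in\cP(\cC_\beta)$, the counit $\tau_\alpha\gamma^*G\to G$ is an equivalence.
\end{lemma}
\begin{proof}
We claim that $\tau_{E_\xi}(F|_{E_\xi})\to\tau_{\xi+1}F$ is an equivalence for
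every presheaf $F$ on $D_{\xi+1}$. Both sides preserve colimits, so we may assume
that $F$ is represented by $e'\otimes T$ with $e'\in E_\xi$ and $T\in D_\xi$.
By~\eqref{eq:hom} and (V3), the restriction $F|_{E_\xi}$ is the derived
convolution $y(e')\otimes V_\xi(-,T)$. As $\tau_{E_\xi}$ is monoidal, the map in
question is the tensor product of $y(\gamma e')$ with the map
$\tau_{E_\xi}V_\xi(-,T)\to y(\gamma T)$. The latter is an equivalence
by~\eqref{eq:correct} and (E2), because $\gamma T\in\cC_\xi$.

Since $\tau_\alpha F\simeq\colim_{\beta\leq\xi<\alpha}\tau_{\xi+1}F$, both
assertions follow from the claim and (E2).
\end{proof}

Let $F$ be a presheaf on $\cD$, and let $e\in E_{\alpha,+}$ and $T\in D_\alpha$.
By~\eqref{eq:out}, \eqref{eq:correct} and (V2), the left Kan extension of
$F|_{D_\alpha}$ has the value $(\tau_\alpha F^T)(\gamma e)$ at $e\otimes T$. So
there are natural maps
\[
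\theta_F(e,T)\colon(\tau_\alpha F^T)(\gamma e)\to F(e\otimes T),
\]
and $F$ is extended from $D_\beta$ if and only if they are equivalences for all
$\alpha\geq\beta$. We note two consequences.
\begin{enumerate}[(a)]
\item If $F$ is extended from $D_\beta$ and $T\in D_\beta$, then $F^T$ is
extended from $D_\beta$.
\item If $G\in\cP(\cC_\beta)$ and $\alpha>\beta$, then $\theta_{\gamma^*G}(e,T)$
is an equivalence. Indeed, it is the counit
$\tau_\alpha\gamma^*(G^{\gamma T})\to G^{\gamma T}$ evaluated at $\gamma e$.
Lemma~\ref{lem:tau} applies because $G^{\gamma T}\in\cP(\cC_\xi)$ for some
$\xi<\alpha$.
\end{enumerate}

A \emph{$\beta$-word} is an object $(e_\xi)\neq\one$ of $\cD$ with $e_\xi=\one$
for $\xi<\beta$. Lemma~\ref{lem:tau} also gives the following.
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item Let $\alpha>\beta$, and let $u$ be a map of presheaves that is an
equivalence on all $\beta$-words in $D_\alpha$. If $\Gamma\in D_\alpha$ is the
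unit or a $\beta$-word, then $\tau_\alpha(u^\Gamma)$ is an equivalence.
\end{enumerate}

\begin{lemma}\label{lem:recognition}
Let $F$ be a presheaf on $\cD$.
\begin{enumerate}[(i)]
\item If $F$ is extended from $D_\beta$, then the unit $F\to\gamma^*\tau F$ is an
equivalence on all $\beta$-words.
\item Suppose that for some $\beta$ and every $T\in D_\beta$ there is a map
$F^T\to\gamma^*G_T$, with $G_T\in\cP(\cC)$, that is an equivalence on all
$\beta$-words. Then $F$ is small.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we may assume that $F=y(S)$ with $S\in D_\beta$, since both sides
preserve colimits. Write a $\beta$-word as $e\otimes\Gamma$ with
$e\in E_{\alpha,+}$ and $\Gamma\in D_\alpha$, and use induction on $\alpha$. If
$\Gamma=\one$, the claim is~\eqref{eq:correct}. Otherwise $\alpha>\beta$. Then
$\theta(e,\Gamma)$ is an equivalence for $y(S)$, which is extended from
$D_\beta$, and for $\gamma^*y(\gamma S)$, by (b). The map between the sources of
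these two equivalences is an equivalence by (c) and the inductive hypothesis.
Hence so is the map between their targets.

For (ii), choose $\beta'\geq\beta$ such that all $G_T$ lie in
$\cP(\cC_{\beta'})$. Let $\alpha>\beta'$ and $e\in E_{\alpha,+}$. Every object of
$D_\alpha$ has the form $\Gamma\otimes T$, where $T\in D_\beta$ and $\Gamma$ is
the unit or a $\beta$-word. We have
$\theta_F(e,\Gamma\otimes T)=\theta_{F^T}(e,\Gamma)$, and we compare this with
$\theta_{\gamma^*G_T}(e,\Gamma)$. The sources agree by (c). The targets agree
because $e\otimes\Gamma$ is a $\beta$-word. The second map is an equivalence by
(b), hence so is the first. Thus $F$ is extended from $D_{\beta'+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(i)]
For small $G$, the presheaf $\gamma^*G$ is small by
Lemma~\ref{lem:recognition}(ii) with $\beta=0$. Now let $(F_j)$ be a small
diagram of presheaves extended from $D_\beta$, and let $T\in D_\beta$. By (a) and
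Lemma~\ref{lem:recognition}(i), the map
\[
(\lim_jF_j)^T\to\gamma^*\bigl(\lim_j\tau(F_j^T)\bigr)
\]
is an equivalence on $\beta$-words. Lemmas~\ref{lem:PC}
and~\ref{lem:recognition}(ii) show that $\lim_jF_j$ is small.

Finally, for small $F$ the unit gives $F(e)\simeq(\tau F)(\gamma e)$ for all
$e\in E_{\alpha,+}$ with $\alpha$ sufficiently large. Every object of $\cC$ has
the form $\gamma e$ for arbitrarily large $\alpha$. Hence $\tau$ preserves small
limits, and by the triangle identity the counit $\tau\gamma^*G\to G$ is an
equivalence.
\end{proof}

\subsection{The model category of accessible functors}
Let $\cT$ be the category of $\Delta$-generated topological spaces. It is
cartesian closed and locally presentable~\cite{FR}. Its Quillen model structure
is simplicial, with all objects fibrant. Let $\cV_\alpha$ be the locally
presentable category of simplicial functors $D_\alpha\to\cT$, with Day
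convolution. Left Kan extension embeds $\cV_\alpha$ in the later ones as a full
symmetric monoidal simplicial subcategory.

Let $\cV$ be the union of the $\cV_\alpha$, and let
$r_\alpha\colon\cV\to\cV_\alpha$ be restriction, which is right adjoint to the
inclusion. Geometric realization gives a strong symmetric monoidal simplicial
functor
\[
\cD^{\op}\to\cV,\qquad X\mapsto W_X=|\cD(X,-)|,
\]
which induces weak equivalences on mapping spaces. Moreover,
\begin{equation}\label{eq:module}
r_\alpha(W\otimes b)\cong r_\alpha(W)\otimes b\qquad(W\in\cV,\ b\in\cV_\alpha).
\end{equation}
Indeed, by passing to colimits and tensors we may assume $b=W_T$ with
$T\in D_\alpha$. Then the value of the left hand side at $S$ is
$\int^XW(X)\times|\cD(X\otimes T,S)|$, and Lemma~\ref{lem:strict}(ii) applies.

Let $\cV_{\alpha,\lambda}\subset\cV_\alpha$ be a small skeleton of the
$\lambda$-presentable objects. We only use small regular cardinals $\lambda$ that
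are so large that the following hold:
\begin{itemize}
\item $\cV_\alpha$ and $\cK$ are locally $\lambda$-presentable;
\item $\cV_{\alpha,\lambda}$ contains $W_X$ for $X\in D_\alpha$, and is closed
under $\otimes$ and under tensors with $\Delta^n$;
\item fibrations and weak equivalences in $\cK$ are closed under
$\lambda$-filtered colimits.
\end{itemize}
Let $\cM_{\alpha,\lambda}$ be the category of simplicial functors
$\cV_{\alpha,\lambda}\to\cK$. Left Kan extension identifies it with the category
of those simplicial functors $\cV\to\cK$ that factor through $r_\alpha$ and
preserve $\lambda$-filtered colimits in $\cV_\alpha$. We define $\cM$ as the
union of these categories.

\begin{lemma}\label{lem:M}
With Day convolution and the objectwise weak equivalences and fibrations, $\cM$
is a proper simplicial symmetric monoidal model category with cofibrant unit.
\end{lemma}
\begin{proof}
Any small set of objects lies in some $\cM_{\alpha,\lambda}$, and the inclusions
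between these are fully faithful and strong symmetric monoidal. So $\cM$ is
locally small and symmetric monoidal. Small limits, colimits, tensors and
cotensors of accessible functors are accessible, so $\cM$ has all of these,
formed objectwise. For $F,G\in\cM_{\alpha,\lambda}$, the internal hom has to be
\[
W\longmapsto\int_{b\in\cV_{\alpha,\lambda}}\Hom_\cK\bigl(F(b),G(W\otimes b)\bigr).
\]
This functor factors through $r_\alpha$ by~\eqref{eq:module}, and it is a small
limit of accessible functors. It therefore belongs to $\cM$.

Each $\cM_{\alpha,\lambda}$ carries the projective model structure. Every object
of $\cV_\alpha$ is a $\lambda$-filtered colimit of $\lambda$-presentable ones.
Hence a map in $\cM_{\alpha,\lambda}$ is a fibration or weak equivalence there if
and only if it is one at every object of $\cV$. The inclusions also preserve
cofibrations. Thus every map of $\cM$ can be factored, and every lifting problem
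solved, in some $\cM_{\alpha,\lambda}$.

Cofibrations are objectwise cofibrations, so properness is inherited from $\cK$.
The generating (acyclic) cofibrations are the maps $\Map(b,-)\otimes i$ with $i$
a generating (acyclic) cofibration of $\cK$. The pushout product and simplicial
axioms follow from
\[
\Map(b,-)\otimes\Map(b',-)\cong\Map(b\otimes b',-).
\]
The unit $\Map(W_\one,-)\otimes\one$ is cofibrant.
\end{proof}

The objects $b$ play the role of formal strict limits of objects of $\cD$. It
remains to control their homotopy types.

\begin{lemma}\label{lem:types}
For every $b\in\cV$, the presheaf of spaces $X\mapsto\Map(b,W_X)$ on the
$\infty$-category $\cD$ is small.
\end{lemma}
\begin{proof}
Let $b\in\cV_\alpha$. For a simplicial functor $H\colon D_\alpha\to\sset$, let
$BH\to H$ be its projectively cofibrant bar resolution, and put
$\Psi(H)=\Map(b,|BH|)$. All objects of $\cV_\alpha$ are projectively fibrant, so
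weak equivalences between cofibrant objects of $\cV_\alpha$ are simplicial
homotopy equivalences. Consequently the simplicial functor $\Psi$ preserves weak
equivalences, and $\Psi(H)\to\Map(b,|H|)$ is a weak equivalence for cofibrant
$H$. By Lemma~\ref{lem:strict}(i), the presheaf in question is equivalent to
$X\mapsto\Psi(H_X)$, where $H_X=\cD(X,-)|_{D_\alpha}$.

The functor $\Psi$ preserves $\mu$-filtered colimits for large $\mu$, and
filtered colimits of simplicial sets are homotopy colimits. So $\Psi$ induces an
accessible functor $\Fun(D_\alpha,\cS)\to\cS$ of $\infty$-categories. Such a
functor is a small colimit of corepresentable functors $\Map(H_k,-)$. Each
presheaf $X\mapsto\Map(H_k,H_X)$ is a small limit of representables, hence small
by Proposition~\ref{prop:key}(i). A small colimit of small presheaves is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(ii)]
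Take $\cM$ from Lemma~\ref{lem:M}. Left Kan extension along $X\mapsto W_X$ gives
compatible strong symmetric monoidal left Quillen functors from the projective
model categories of $\cK$-valued presheaves on $D_\alpha$ to
$\cM_{\alpha,\lambda}$. They induce a colimit preserving symmetric monoidal
functor
\[
\iota\colon\cP(\cD;\cK_\infty)\to\cM_\infty .
\]
For $F\in\cM$, let $\rho F$ be the presheaf $X\mapsto F(W_X)$. The functor $\rho$
preserves homotopy colimits, since these are formed objectwise. The
$\infty$-category $\cM_\infty$ is generated under small colimits by the objects
$\Map(b,-)\otimes k$ with $k\in\cK$ cofibrant. Lemma~\ref{lem:types} therefore
shows that $\rho F$ is always small. Hence $\rho$ is right adjoint to $\iota$.

The unit $\id\to\rho\iota$ is an equivalence on the generators $y(X)\otimes k$,
because $X\mapsto W_X$ induces weak equivalences on mapping spaces. Both functors
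preserve colimits, so the unit is an equivalence and $\iota$ is fully faithful.
\end{proof}

\end{document}
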